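# One prognostic covariate identifies latent treatment response

Claude

*Autonomous unpublished manuscript*

## Abstract

When a treatment affects only some of those who receive it, the fraction of responders and the size of their effects are not nonparametrically identifiable. We show that a single prognostic covariate, which may be binary, removes this obstacle. Suppose that its conditional mean given both potential outcomes is a strictly increasing function of the untreated outcome, and that responders keep their ranks among themselves. Then the whole joint distribution of the potential outcomes is identified: it is the unique explanation of the data with the fewest responders. No additivity, smoothness or tail condition is needed, and the probability of response may depend arbitrarily on the untreated outcome. Conversely, for a binary covariate and a treatment that does no harm, under overlap, the most parsimonious explanation is correct only if responders keep their ranks. A linear program estimates the responder fraction at the minimax rate and gives a lower confidence bound that is valid without rank preservation. It also selects responders with false discovery control and near-oracle power.

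## 1 Introduction

A drug that helps everyone a little and a drug that helps a few patients a great deal can produce the same trial results. The two call for different follow-up, since only the second justifies a search for biomarkers of response. Tosh, Zhang and Tansey (2025) formalized the problem in their causal two-groups (C2G) model. They proved that the model is identifiable when effects are additive. In the nonparametric model, the data only confine the response probability to an interval $[\pi^\star,1]$. They asked which modeling assumptions restore identifiability.

Can we learn how many patients responded without knowing the form of the effect? Can we do so if sicker patients are more likely to respond? How much data does it take?

We answer these questions using a baseline covariate $V$ that acts as a noisy proxy for the untreated outcome. Responders arrive at their treated outcome carrying the covariate values typical of where they started. This reveals the product of how many patients moved and how far they moved. Our main result is that the two factors can be separated.

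Specifically, the distribution of non-responders satisfies a family of observable linear inequalities. If responders preserve ranks, it is the unique solution of largest total mass, and the joint law of the potential outcomes is identified (Theorem 1). The result holds for continuous, discrete and mixed outcomes. Theorem 2 is a converse.

The inequalities are also stable. Suppose responders' effects are at least $\delta$ on the scale set by the proxy, and the response probability has bounded variation. With $n$ patients per arm, a linear program estimates the responder fraction with error of order $\delta^{-2}n^{-1/2}$ (Theorem 3). This is optimal in both $\delta$ and $n$ (Theorem 4). Small violations of either identifying assumption cause proportionally small errors (Proposition 1).

## 2 Background

The argument connects three lines of work.

### 2.1 Two-groups models

In the two-groups model (Efron, 2008), an unrestricted alternative leaves only a lower bound on the non-null proportion identifiable (Blanchard, Lee and Scott, 2010; Patra and Sen, 2016). The C2G model writes the treated density as $f_t=(1-\pi)f_0+\pi f_1$, where $f_0$ is the control density, and the bound is $\pi^\star=1-\inf f_t/f_0$. This formulation assumes that non-responders have the same outcome distribution as controls. We do not need that assumption.

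### 2.2 Joint distributions of potential outcomes

The classical route to a joint distribution is rank preservation for the whole population (Doksum, 1974; Heckman, Smith and Clements, 1997). Latent response typically violates it, because responders overtake non-responders. Liang (2026) allows rank violations through a copula indexed by a sensitivity parameter. Koch and Imai (2026) characterize identification for finite outcomes when the support of the joint law is restricted to a known set. Our support and copula are both learned from the data.

The closest work is Wu and Mao (2025). They assume that a trial label is independent of the treated outcome given the untreated outcome. Shahn and Madigan (2025) observe that a baseline covariate can play the same role. Our exclusion restriction is a conditional-mean version of theirs. They leave the coupling unrestricted and need at least as many covariate levels as outcome categories, which no finite number of trials can supply for a continuous outcome. We show that, under latent response with rank preservation, two levels suffice for any real outcome.

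### 2.3 Constrained optimal transport

With a binary proxy, the joint laws that fit the data are simultaneous transports, which Wang and Zhang (2022) relate to backward martingale couplings. Hinge test functions and local rerouting arguments are standard in martingale transport (Beiglböck and Juillet, 2016), and we borrow both. To our knowledge, the optimality and uniqueness theorem for the cost $\mathbf 1\{Y_0\ne Y_1\}$ proved here is new.

## 3 A latent response model with a proxy

Each unit has real potential outcomes $Y_0,Y_1$ and a baseline covariate $V\in[0,1]$. Let $H=\mathbf 1\{Y_1\neq Y_0\}$ indicate response, and let $\pi=\Pr(H=1)$.

If treatment is randomized, or unconfounded with overlap, the data identify the law $P_t$ of $(Y_t,V)$ for $t=0,1$. Everything may be conditioned on further covariates $X=x$, with all unknowns depending freely on $x$. We suppress $x$.

Write $Q_t$ for the law of $Y_t$. The central unknown is the *non-responder measure*
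$$\nu_0(\cdot)=\Pr(H=0,\ Y_0\in\cdot).$$

**Assumption 1 (proxy).** There is a strictly increasing $R:\mathbb R\to[0,1]$ with $\mathbb E[V\mid Y_0,Y_1]=R(Y_0)$.

**Assumption 2 (responders preserve ranks).** For two independent units, $(Y_0-Y_0')(Y_1-Y_1')\ge0$ almost surely on $\{H=H'=1\}$.

The function $R$ is unknown, but it is the regression of $V$ on the outcome among controls, so its monotonicity can be checked. For binary $V$, monotonicity means that the two control distributions have a monotone likelihood ratio.

Assumption 2 does not restrict who responds. It also lets the effect vary with $Y_0$ and change sign. Alone, it has no identifying power: every nonparametric C2G mixture can be generated by moving responders along the quantile map from $f_0$ to $f_1$.

### 3.1 When is the model identifiable?

Let $\mathcal C$ consist of the open and closed lower half-lines, together with $\emptyset$ and $\mathbb R$. For $a\in[0,1]$ and $C\in\mathcal C$, define
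$$
\begin{aligned}
\rho_{a,C}(s,b)&=(R(s)-a)_+\mathbf 1\{b\in C\}+(a-R(s))_+\mathbf 1\{b\notin C\},\\
W(a,C)&=\mathbb E(R(Y_0)-a)_+-\mathbb E[(V-a)\mathbf 1\{Y_1\notin C\}].
\end{aligned}
$$
The loss $\rho_{a,C}$ charges units that start high and end low, or start low and end high. The quantity $W$ depends only on $P_0$ and $P_1$.

**Lemma 1.** *Under Assumption 1, $\mathbb E\,\rho_{a,C}(Y_0,Y_1)=W(a,C)$.*

Call a nonnegative measure $\nu$ *admissible* if $\nu\le Q_0$, $\nu\le Q_1$, and
$$\int\rho_{a,C}(y,y)\,\nu(dy)\le W(a,C)\qquad\text{for all }a\in[0,1],\ C\in\mathcal C.\tag{1}$$
Admissibility is determined by the observed laws, and $\nu_0$ is admissible by Lemma 1.

Call a law of $(Y_0,Y_1,V)$ *compatible* if it has the margins $P_0,P_1$ and satisfies $\mathbb E[V\mid Y_0,Y_1]=\mathbb E[V\mid Y_0]$. A compatible law need not preserve ranks.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold.*

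*(i) Every admissible $\nu\neq\nu_0$ has $\nu(\mathbb R)<\nu_0(\mathbb R)$.*

*(ii) Every compatible law with a different distribution of $(Y_0,Y_1)$ has a responder fraction strictly greater than $\pi$.*

*Hence the joint law of $(Y_0,Y_1)$ is identified. Its diagonal part is the admissible measure of largest mass, and the rest is the quantile coupling of $Q_0-\nu_0$ and $Q_1-\nu_0$.*

Proofs are in the appendix. The idea is that responders lie along an increasing curve and contribute nothing to the loss at cuts placed on that curve. So (1) is tight there. Where effects are positive, tightness forces the cumulative surplus of any competitor $\nu$ to be at most an average of its earlier values. A maximum principle then shows that a surplus cannot arise and that a deficit cannot be recovered.

For example, let $V$ be a fair coin, let $Y_0=V+\text{logistic noise}$, and let $Y_1=Y_0+H\tau$ with $H$ independent and $\tau>0$. Then $\pi^\star=\pi(1-e^{-\tau})$. For $\pi=\tau=1/2$, the nonparametric C2G interval is about $[0.20,1]$. Theorem 1 returns $\pi=1/2$ and the effect $\tau$, without being told that the effect is additive.

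### 3.2 Is rank preservation needed?

The proxy alone does not identify $\pi$. Consider these two laws for $(Y_0,Y_1)$:

- mass $\tfrac14,\tfrac12,\tfrac14$ on $(0,2),(1,3),(2,2)$;
- mass $\tfrac14,\tfrac12,\tfrac14$ on $(0,3),(1,2),(2,3)$.

In both, draw $V$ from a Bernoulli law with mean $(Y_0+1)/5$. They have the same $P_0$ and $P_1$, but $\pi$ is $3/4$ in the first and $1$ in the second.

For beneficial treatments, rank preservation is exactly the condition under which parsimony gives the right answer.

**Theorem 2.** *Suppose Assumption 1 holds, $V$ is binary, $Y_1\ge Y_0$, $Q_1\ll Q_0$, and $0<\Pr(H=1\mid Y_0)<1$ almost surely. Then $\pi$ is the smallest responder fraction among compatible laws if and only if Assumption 2 holds.*

### 3.3 Estimands of interest

Theorem 1 gives point values for the responder fraction and for the average response effect $\mathbb E[Y_1-Y_0\mid H=1]$. It also identifies the distribution of individual effects, the probabilities of benefit and harm, and the posterior probability of non-response,
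$$\Pr(H=0\mid Y_1=y)=\frac{d\nu_0}{dQ_1}(y).$$

## 4 Estimation and selection

We observe independent samples of size $n$ from $P_0$ and $P_1$, with empirical averages $\hat P_0$ and $\hat P_1$.

### 4.1 Estimating the non-responder distribution

Let $w_0(y)=\Pr(H=0\mid Y_0=y)$. Let $\mathcal W_K$ be the set of functions $w:\mathbb R\to[0,1]$ of total variation at most $K$. Choose $K,\omega\ge0$ so that
$$\text{some }\bar w\in\mathcal W_K\text{ satisfies }\ \Big|\int_I(\bar w-w_0)\,dQ_0\Big|\le\omega\ \text{ for all intervals }I.\tag{2}$$
If $w_0\in\mathcal W_K$, we may take $\omega=0$. For $K>0$, the choice $\omega=4/K$ works for every $w_0$ (Lemma 3).

Fix $\beta\in(0,1)$ and set
$$\varepsilon_0=2\sqrt{\log(15/\beta)/n},\qquad \varepsilon=(2K+6)\varepsilon_0+\omega,$$
$$\hat W(a,C)=\max_{C'\in\mathcal C}\hat P_0[(V-a)\mathbf 1\{Y\notin C'\}]-\hat P_1[(V-a)\mathbf 1\{Y\notin C\}].$$
Call $w\in\mathcal W_K$ *feasible* if
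$$
\begin{aligned}
\hat P_0[(V-a)w(Y)\mathbf 1_I(Y)]&\le\hat W(a,C)+\varepsilon&&\text{for all }a\in[0,1],\ C\in\mathcal C,\text{ intervals }I\subseteq C,\\
\hat P_0[w(Y)\mathbf 1_I(Y)]&\le\hat P_1[\mathbf 1_I(Y)]+\varepsilon&&\text{for all intervals }I.
\end{aligned}\tag{3}
$$
We estimate $\nu_0(C)$ and $\pi$ by
$$\hat G(C)=\max_{w\text{ feasible}}\hat P_0[w(Y)\mathbf 1_C(Y)],\qquad\hat\pi=1-\hat G(\mathbb R),$$
with $\hat G=0$ if nothing is feasible.

Only the values of $w$ at the control outcomes matter, and $\hat W(\cdot,C)$ is piecewise linear with at most $n+1$ pieces. So this is a linear program of polynomial size. It estimates neither $R$ nor any density.

Define the fraction of units with a small or negative response by
$$\Delta(\delta)=\Pr\big(H=1,\ R(Y_1)-R(Y_0)<\delta\big).$$

**Theorem 3.** *Suppose Assumption 1 and (2) hold. With probability at least $1-\beta$, the following hold for all $C\in\mathcal C$.*

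*(i) $\hat G(C)\ge\nu_0(C)-\varepsilon$. In particular, $\pi\ge\hat\pi-\varepsilon$.*

*(ii) If Assumption 2 also holds and $Q_1$ has no atoms, then for every $\delta\in(0,1]$,*
$$\hat G(C)\le\nu_0(C)+\Delta(\delta)+11\varepsilon/\delta^2.$$

The estimator does not use $\delta$. If $w_0\in\mathcal W_K$ and $\Delta(\delta)=0$, its error is of order $(1+K)\delta^{-2}n^{-1/2}$. With $K=n^{1/4}$ and $\omega=4/K$, the setting of (ii) gives consistency for every $w_0$ whenever $Y_1\ge Y_0$.

The first rate cannot be improved, even for additive effects.

**Theorem 4.** *There is an absolute $c_0>0$ with the following property. For every $n$, every $\delta\in(0,1/16]$ and every estimator $\tilde\pi$, there is a law satisfying Assumptions 1 and 2, with constant $w_0$, atomless $Q_1$ and $\Delta(\delta)=0$, under which*
$$\Pr\big(|\tilde\pi-\pi|\ge c_0\min\{1,\delta^{-2}n^{-1/2}\}\big)\ge1/4.$$

This dependence on effect size is familiar from shift mixtures with a known density (Gadat et al., 2020). Leaving the response curve unspecified costs nothing in the rate.

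### 4.2 Selecting responders

Let $\mathcal S_J$ be the family of unions of at most $J$ intervals. Each interval is a difference of two members of $\mathcal C$, so $\hat G$ extends to $\mathcal S_J$ by summing differences over components. Write $\hat Q_1(S)=\hat P_1[\mathbf 1_S(Y)]$.

Fix a level $\alpha\in(0,1)$ and a margin $\eta$. Choose $\hat S\in\mathcal S_J$ to
$$\text{maximize }\ \hat Q_1(S)-\hat G(S)\quad\text{subject to}\quad\hat G(S)+3J\eta\le\alpha\,\hat Q_1(S).$$
Select the treated units with outcomes in $\hat S$, or nobody if no set qualifies.

**Corollary 1.** *In the setting of Theorem 3(ii), suppose $\eta\ge\Delta(\delta)+11\varepsilon/\delta^2$ for some $\delta\in(0,1]$. With probability at least $1-\beta$, the false discovery proportion is at most $\alpha$, and the number of selected responders is at least*
$$n\big\{\Pr(H=1,\ Y_1\in S)-6J\eta\big\}$$
*for every $S\in\mathcal S_J$ with $\nu_0(S)+6J\eta\le\alpha Q_1(S)$. In particular, the false discovery rate is at most $\alpha+\beta$.*

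The benchmark here knows the true non-responder distribution. In the nonparametric C2G model, the benchmark has to use the conservative value $\pi^\star$.

## 5 Robustness against violated assumptions

Shahn and Madigan (2025) argue that exclusion restrictions of this kind seldom hold exactly, and the same is true of rank preservation. The next result covers both failures. Write $A=R(Y_0)$ and $B=R(Y_1)$.

**Proposition 1.** *Suppose (2) holds, $\mathbb E[V\mid Y_0]=R(Y_0)$ for a strictly increasing $R:\mathbb R\to[0,1]$, and*
$$\mathbb E\big|\mathbb E[V\mid Y_0,Y_1]-R(Y_0)\big|\le\zeta.$$
*Compute $\hat G$ with $\varepsilon=(2K+6)\varepsilon_0+\omega+\zeta$. With probability at least $1-\beta$, for all $C\in\mathcal C$, all $\delta\in(0,1]$ and all nondecreasing $\psi:[0,1]\to[0,1]$,*
$$-\varepsilon\le\hat G(C)-\nu_0(C)\le\Pr\big(H=1,\ B-\psi(B)<\delta\big)+\frac{11\varepsilon+5\,\mathbb E[H|A-\psi(B)|]}{\delta^2}.$$

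The last expectation measures how far responders lie from an increasing curve. It appears on one side only, so a failure of rank preservation cannot invalidate the lower confidence bound for $\pi$.

## 6 Discussion

Identifying latent response does not require a model for the form of the effect. A covariate that predicts prognosis, and bears on response only through prognosis, can replace such a model. This suggests recording candidate proxies when a trial is designed.

Both assumptions concern the two potential outcomes jointly, so randomization does not guarantee them. Theorem 1 allows the effect to change sign, but our estimator targets beneficial response, and harmed responders enter its error through $\Delta(\delta)$. The finite-sample selection guarantee requires a known upper bound on $\Delta(\delta)$. We have not optimized constants or evaluated the method on data.

One case left open is a treatment that helps some patients and harms others with the same untreated outcome. This involves two response curves, and it would be useful to know how many proxies are needed to identify both.

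## A Additional results and details from Section 3

### A.1 Proof of Lemma 1

By Assumption 1, $\mathbb E[(V-a)\mathbf 1\{Y_1\notin C\}]=\mathbb E[(A-a)\mathbf 1\{Y_1\notin C\}]$, where $A=R(Y_0)$. Now take expectations in
$$(A-a)_+-(A-a)\mathbf 1\{Y_1\notin C\}=(A-a)_+\mathbf 1\{Y_1\in C\}+(a-A)_+\mathbf 1\{Y_1\notin C\}.\qquad\square$$

### A.2 Proof of Theorem 1

We first prove the maximum principle.

**Lemma 2.** *Let $l<r$ be real and let $a:(l,r)\to[l,r)$. Suppose each $y^*\in(l,r)$ has a neighborhood on which $a\le s$ for some $s<y^*$. Let $\Phi$ be a bounded Borel function on $(l,r)$ with $\Phi(l+)=0$ and*
$$\Phi(y)\le\frac1{y-a(y)}\int_{a(y)}^y\Phi(t)\,dt\qquad\text{for all }y\in(l,r).$$

*(i) Then $\Phi\le0$.*

*(ii) If $\Phi(z-)$ exists and is negative for some $z\in(l,r)$, then $\sup_{[z,r)}\Phi<0$.*

*Proof.* (i) Suppose $m=\sup_{(l,z]}\Phi>0$ for some $z<r$. Let
$$y^*=\inf\{y\in(l,z]:\ \textstyle\sup_{(l,y]}\Phi=m\}.$$
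Since $\Phi(l+)=0$, we have $y^*>l$. By the definition of $y^*$, there are $y_k\le z$ with $y_k\to y^*$ and $\Phi(y_k)\to m$. Take $s<y^*$ as in the hypothesis. For large $k$,
$$0\le\int_s^{y_k}(m-\Phi)\le\int_{a(y_k)}^{y_k}(m-\Phi)\le(r-l)\big(m-\Phi(y_k)\big)\to0.$$
So $\Phi=m$ almost everywhere on $(s,y^*)$, contradicting the definition of $y^*$.

(ii) By (i), the average of $\Phi$ over $(c,z)$ is negative for each $c\in[l,z)$. It is continuous in $c$ and tends to $\Phi(z-)<0$ as $c\uparrow z$. Its supremum $\theta$ is therefore negative.

Put $F=(\Phi-\theta)_+\mathbf 1_{[z,r)}$. For $y\ge z$,
$$(y-a(y))(\Phi(y)-\theta)\le\int_{a(y)}^y(\Phi-\theta)\le\int_{\max\{a(y),z\}}^y(\Phi-\theta)\le\int_{a(y)}^yF.$$
Thus $F$ satisfies the hypotheses of the lemma. By (i), $F\le0$, so $\Phi\le\theta$ on $[z,r)$. $\square$

**Change of scale.** Push all measures forward by $R$, keeping their names, and write $A=R(Y_0)$ and $B=R(Y_1)$. Nothing is lost, because $R$ is strictly increasing. Preimages of lower half-lines belong to $\mathcal C$, so (1) holds on the new scale with $R$ replaced by the identity.

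Let $\gamma=\Pr(H=1,(A,B)\in\cdot)$. Its second marginal is $N=Q_1-\nu_0$. Fix an admissible $\nu$ and put $\sigma=\nu-\nu_0$, so that $\sigma\le N$. For $0\le a<y\le1$, Lemma 1 and (1) with $C=(-\infty,y]$ give
$$\int_{(a,y]}(b-a)\,\sigma(db)\le D(a,y),\tag{4}$$
where
$$D(a,y)=\int\big[(s-a)_+\mathbf 1\{b\le y\}+(a-s)_+\mathbf 1\{b>y\}\big]\,\gamma(ds,db).$$
If $l\le a$ and $\Phi(t)=\sigma((l,t])$, Fubini's theorem gives
$$\int_{(a,y]}(b-a)\,\sigma(db)=\int_a^y\big(\Phi(y)-\Phi(t)\big)\,dt.\tag{5}$$
Since $\mathcal C$ contains both open and closed half-lines, the setting is symmetric under the reflection $x\mapsto1-x$.

**Proof of (i).** Call a Borel set $U$ *strict* if $\sigma(U)\le0$, with equality only when the restriction of $\sigma$ to $U$ is zero. A countable disjoint union of strict sets is strict. We must show that $[0,1]$ is strict.

*Step 1: regions of upward and downward movement.* Let $\Gamma$ be the support of $\gamma$. By Assumption 2,
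$$(s-s')(b-b')\ge0\qquad\text{for all }(s,b),(s',b')\in\Gamma.\tag{6}$$
Define the open sets
$$O_+=\{x:\ s<x<b\text{ for some }(s,b)\in\Gamma\},\qquad O_-=\{x:\ b<x<s\text{ for some }(s,b)\in\Gamma\}.$$
They are disjoint by (6).

*Step 2: each component $(l,r)$ of $O_+$ is strict.* For $y\in(l,r)$, put
$$a(y)=\sup\big(\{l\}\cup\{s:(s,b)\in\Gamma,\ b\le y\}\big).$$
Points of $\Gamma$ with $b\le y$ have $s\le a(y)$. Points with $b>y$ have $s\ge l$, since $l\notin O_+$, and hence $s\ge a(y)$ by (6). Therefore $D(a(y),y)=0$.

Given $y^*\in(l,r)$, choose $(s,b)\in\Gamma$ with $s<y^*<b$. Then $s\ge l$, and (6) gives $a(y)\le s$ for all $y<b$.

By (4) and (5), Lemma 2 applies to $\Phi(t)=\sigma((l,t])$. Thus $\Phi\le0$ on $(l,r)$, and $\sigma((l,r))=\Phi(r-)\le0$. If $\Phi(r-)=0$, Lemma 2(ii) forces $\sigma((l,z))=0$ for all $z\in(l,r)$. Then $\sigma$ vanishes on $(l,r)$.

*Step 3: endpoints reached from one side.* Let $(l,r)$ be as in Step 2. Suppose $N(\{r\})>0$ and $\gamma(B=r,A>r)=0$. We claim that $(l,r]$ is strict.

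The following hold $\gamma$-almost everywhere.

- If $B=r$, then $l\le A<r$, because $l\notin O_+$.
- If $B<r$, then $A<r$, because otherwise $O_-$ would meet $(l,r)$.
- If $B>r$, then $A\ge r$, because $r\notin O_+$.

So $D(a,r)=\int(s-a)_+\mathbf 1\{b\le r\}\,d\gamma$ for $a<r$. Let $a_*\in[l,r]$ be the $\gamma$-essential supremum of $A$ on $\{B\le r\}$.

If $a_*<r$, then $D(a_*,r)=0$, and (4) and (5) give
$$(r-a_*)\Phi(r)\le\int_{a_*}^r\Phi\le0.$$
If $\Phi(r)=0$, then $\Phi=0$ almost everywhere on $(a_*,r)$, so $\Phi(r-)=0$. Step 2 then shows that $\sigma$ vanishes on $(l,r]$.

If $a_*=r$, then $D(a,r)\le(r-a)\,\gamma(a<A<r)$. Divide (4) by $r-a$ and let $a\uparrow r$. This gives $\sigma(\{r\})\le0$, and Step 2 completes the claim.

By reflection, each component of $O_-$ is strict. It remains strict after adding its left endpoint, if that endpoint is an atom of $N$ reached only from above.

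*Step 4: the remainder.* Take all components of $O_+$ and $O_-$, adding endpoints where Step 3 applies. These sets are disjoint: an endpoint lies in neither open set, and an atom cannot be reached both only from below and only from above. Let $Z$ be the complement of their union. It suffices to show that $\sigma\le0$ on $Z$.

For $\gamma$-almost every $(s,b)$, the point $b$ lies in a component or is one of the countably many endpoints. An atom of $N$ that is reached from one side only has already been covered. So the restriction of $N$ to $Z$ is carried by atoms $c$ for which $\Gamma$ contains points $(s_1,c)$ and $(s_2,c)$ with $s_1<c<s_2$.

Away from these atoms, $\sigma\le N=0$ on $Z$. At such an atom, (6) excludes every point $(c,b)$ with $b\ne c$. Hence $Q_0(\{c\})=\nu_0(\{c\})$, and $\nu\le Q_0$ gives $\sigma(\{c\})\le0$. This proves (i).

**Proof of (ii).** A compatible law satisfies Assumption 1 with the same $R$, so its non-responder measure is admissible. If its responder fraction is at most $\pi$, that measure equals $\nu_0$ by (i). Its responder part $\gamma'$ then has the same marginals as $\gamma$.

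Both laws satisfy $\mathbb E[AB]=\mathbb E[VB]$, and the right side is determined by $P_1$. Subtracting the common diagonal part gives $\int sb\,d\gamma'=\int sb\,d\gamma$. Equivalently,
$$\int_0^1\!\!\int_0^1\gamma'(A>u,B>v)\,du\,dv=\int_0^1\!\!\int_0^1\gamma(A>u,B>v)\,du\,dv.$$
By (6),
$$\gamma(A>u,B>v)=\min\{\gamma(A>u),\gamma(B>v)\}\ge\gamma'(A>u,B>v).$$
The integrands therefore agree almost everywhere, and then everywhere by right-continuity. So $\gamma'=\gamma$. The last display also shows that $\gamma$ is the quantile coupling of its marginals. $\square$

### A.3 Proof of Theorem 2

Sufficiency is Theorem 1(ii). For necessity, work on the scale of A.2 and suppose Assumption 2 fails. Let $M=Q_0-\nu_0$ be the first marginal of $\gamma$. The hypotheses give $N\ll M$ and $N\ll\nu_0$.

Since $Y_1\ge Y_0$, the measure $\gamma\otimes\gamma$ charges the pairs $(s_1,b_1),(s_2,b_2)$ with
$$s_2<s_1<b_1<b_2.$$
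For large $L$, it also charges the subset $\Omega$ of these pairs on which
$$s_1-s_2\ge1/L,\qquad\frac{dN}{dM}(b_1)\le L,\qquad\frac{dN}{d\nu_0}(b_2)\le L.$$
Disintegrate $\gamma(ds,db)=M(ds)\,\gamma(db\mid s)$, and define
$$\Lambda=\mathbf 1_\Omega\,\gamma(ds_1,db_1)\,\gamma(ds_2,db_2)\,\gamma(db_3\mid b_1),$$
$$c=\frac{b_1-s_1}{b_2-s_1}\in(0,1),\qquad\lambda=\frac{b_1-s_1}{s_1-s_2}\in(0,L].$$
Writing $[s,b]$ for a unit mass at $(s,b)$, consider the signed measure
$$
\begin{aligned}
\chi={}&[b_1,b_1]+\lambda[s_2,b_1]-(1+\lambda)[s_1,b_1]\\
&+(c+\lambda)[s_1,b_2]-c[b_2,b_2]-\lambda[s_2,b_2]\\
&+c[b_2,b_3]+(1-c)[s_1,b_3]-[b_1,b_3].
\end{aligned}
$$
Each line has a fixed second coordinate, total mass zero, and first moment zero in the first coordinate. The first marginals of the three lines sum to zero. So adding a multiple of $\int\chi\,d\Lambda$ to the law of $(A,B)$ preserves both marginals and $\mathbb E[A\mid B]$.

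In the order written, the four negative terms integrate to at most $(1+L)\gamma$, $L\nu_0$ on the diagonal, $L\gamma$, and $L\gamma$. Adding $(1+3L)^{-1}\int\chi\,d\Lambda$ therefore yields a probability measure. Its diagonal mass exceeds the original by at least
$$(1+3L)^{-1}\int(1-c)\,d\Lambda>0.$$
Draw $V$ from a Bernoulli law with mean $A$, and map the outcomes back by $R^{-1}$. Because $V$ is binary, $P_0$ and $P_1$ are unchanged. This is a compatible law with fewer responders. $\square$

## B Additional results and details from Sections 4 and 5

### B.1 Proof of Proposition 1

We need three lemmas.

**Lemma 3.** *For $K>0$, condition (2) always holds with $\omega=4/K$.*

*Proof.* Let $m=\lfloor K/2\rfloor+1$. The $j/m$ quantiles of $Q_0$, for $0<j<m$, split $\mathbb R$ into at most $2m-1$ cells. These are single points and open intervals, and each open interval has mass at most $1/m$. Let $\bar w$ be the $Q_0$-average of $w_0$ on each cell, and zero on null cells. Its variation is at most $2m-2\le K$. An interval partially covers at most two cells, so the discrepancy in (2) is at most $2/m\le4/K$. $\square$

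**Lemma 4.** *With probability at least $1-\beta$, the empirical average of $U\mathbf 1_I(Y)$ is within $\varepsilon_0$ of its mean for every interval $I$. This holds simultaneously for $U\in\{1,V\}$ in each arm and for $U=1-H$ in the treated arm.*

*Proof.* Fix one of the five cases. Let $T$ be the largest deviation over lower half-lines, and let $T_u$ be the same quantity with $\mathbf 1\{U>u\}$ in place of $U$. Then $T\le\int_0^1T_u\,du$.

Apply the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) to the variable equal to $Y$ when $U>u$ and to $+\infty$ otherwise. It gives $\Pr(T_u>x)\le2e^{-2nx^2}$, so $\mathbb Ee^{nT_u^2}\le3$. Jensen's and Markov's inequalities give $\Pr(T>x)\le3e^{-nx^2}$. Take $x=\varepsilon_0/2$, use a union bound, and write each interval as a difference of half-lines. $\square$

The third lemma is a quantitative maximum principle.

**Lemma 5.** *Let $\sigma$ be a finite signed measure and $N$ a finite nonnegative measure on $[0,1]$. Let $L\subseteq[0,1]$ be Borel, $\delta\in(0,1]$ and $\xi\ge0$. Suppose that:*

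*(a) $\sigma(I)\le N(I)+\xi$ for every interval $I$;*

*(b) for each $y\in L$, some $a\in[0,y-\delta]$ satisfies $\int_{(a,y]}(b-a)\,\sigma(db)\le\xi$.*

*Then $\sigma([0,t])\le N(L^c)+5\xi/\delta^2$ for all $t\in[0,1]$.*

*Proof.* Fix $k>4\xi/\delta^2$, and set
$$f(t)=\sigma([0,t])-N([0,t]\setminus L)-kt,\qquad m=\sup_{[0,1]}f.$$
Let $y\in L$, with $a$ as in (b). By (5) and the monotonicity of $t\mapsto N([0,t]\setminus L)$,
$$f(y)\le\frac1{y-a}\int_a^yf-\frac{k(y-a)}2+\frac\xi{y-a}\le m-\frac{k\delta}2+\frac\xi\delta.$$
Now take any $t$. If $L\cap[0,t]$ is empty, (a) gives $f(t)\le\xi$. Otherwise, for $y\in L\cap[0,t]$, (a) gives
$$f(t)\le f(y)+N(L\cap(y,t])+\xi.$$
Take $y$ to be the maximum of $L\cap[0,t]$ if there is one, and otherwise let $y$ increase to the supremum. The middle term is zero or tends to zero. Hence
$$m\le\max\{\xi,\ m-k\delta/2+2\xi/\delta\}.$$
The second entry is less than $m$, so $m\le\xi$. Thus $\sigma([0,t])\le N(L^c)+k+\xi$. Let $k\downarrow4\xi/\delta^2$. $\square$

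*Proof of Proposition 1.* Work on the event of Lemma 4. By the Jordan decomposition, each $w\in\mathcal W_K$ is a signed mixture of a constant and half-line indicators, with total absolute weight at most $1+K$. So the sampling errors of $w\mathbf 1_I$ and $(V-a)w\mathbf 1_I$ are at most $(1+K)\varepsilon_0$ and $2(1+K)\varepsilon_0$, respectively.

Since $R$ is increasing,
$$\max_{C'\in\mathcal C}\mathbb E[(V-a)\mathbf 1\{Y_0\notin C'\}]=\mathbb E(A-a)_+.$$
The proof of Lemma 1 therefore gives
$$\big|\hat W(a,C)-\mathbb E\rho_{a,C}(Y_0,Y_1)\big|\le4\varepsilon_0+\zeta.\tag{7}$$

*Lower bound.* The function $(R-a)_+\mathbf 1_C=\int_a^1\mathbf 1_{C\cap\{R>u\}}\,du$ is a mixture of interval indicators of total weight at most one. For an interval $I\subseteq C$, (2) then gives
$$\mathbb E[(V-a)\bar w(Y_0)\mathbf 1_I(Y_0)]\le\int_C(R-a)_+\bar w\,dQ_0\le\int_C(R-a)_+\,d\nu_0+\omega\le\mathbb E\rho_{a,C}(Y_0,Y_1)+\omega.$$
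Also $\int_I\bar w\,dQ_0\le Q_1(I)+\omega$ for every interval $I$. With (7) and the sampling bounds, these show that $\bar w$ is feasible. Hence
$$\hat G(C)\ge\nu_0(C)-\omega-(1+K)\varepsilon_0\ge\nu_0(C)-\varepsilon.$$

*Upper bound.* Let $w$ be feasible, and set $\nu=wQ_0$ and $\sigma=\nu-\nu_0$. Use (7) and (3), with $I=C\cap\{R>a\}$ in the first constraint. This gives
$$\int_C(R-a)_+\,d\nu\le\mathbb E\rho_{a,C}(Y_0,Y_1)+2\varepsilon.$$
The second constraint gives $\nu(I)\le Q_1(I)+2\varepsilon$ for every interval $I$. On the scale of A.2, these imply
$$\int_{(a,y]}(b-a)\,\sigma(db)\le D(a,y)+2\varepsilon\quad(a<y),\qquad\sigma(I)\le N(I)+2\varepsilon.$$
Let $\kappa=\mathbb E[H|A-\psi(B)|]$. Because $\psi$ is nondecreasing,
$$(s-\psi(y))_+\mathbf 1\{b\le y\}+(\psi(y)-s)_+\mathbf 1\{b>y\}\le|s-\psi(b)|,$$
so $D(\psi(y),y)\le\kappa$.

Apply Lemma 5 with $L=\{y:\psi(y)\le y-\delta\}$ and $\xi=2\varepsilon+\kappa$, taking limits for open half-lines. This gives
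$$\nu(C)-\nu_0(C)\le\Pr(H=1,\ B-\psi(B)<\delta)+(10\varepsilon+5\kappa)/\delta^2.$$
Finally, $\hat P_0[w\mathbf 1_C]\le\nu(C)+\varepsilon$. Maximize over feasible $w$. $\square$

### B.2 Proof of Theorem 3

Apply Proposition 1 with $\zeta=0$. Part (i) is its lower bound.

For (ii), let $\psi(y)=\sup(\{0\}\cup\{s:(s,b)\in\Gamma,\ b\le y\})$. By (6), the convex hulls of the sections $\{s:(s,b)\in\Gamma\}$ have disjoint interiors. So only countably many sections contain more than one point. Since $B$ has no atoms, $A=\psi(B)$ almost surely on $\{H=1\}$. The upper bound in Proposition 1 becomes $\Delta(\delta)+11\varepsilon/\delta^2$. $\square$

### B.3 Proof of Theorem 4

Here $\lesssim$ hides absolute constants. Let $Y_0$ have density
$$f(y)\propto\big((y-\tfrac14)(\tfrac34-y)\big)_+^4,$$
and let $V$ be Bernoulli with mean $Y_0$. For $p\in[1/4,1/2]$, let $H$ be an independent Bernoulli variable with mean $p$, and set
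$$Y_1=Y_0+H\tau,\qquad\tau=\frac\delta{2p}\in[\delta,1/8].$$
Take $R(y)=y$ on $[1/4,7/8]$, extended to a strictly increasing function into $[0,1]$. All the conditions of the theorem hold, $\pi=p$, and $P_0$ does not depend on $p$.

Put $h_1(y)=yf(y)$ and $h_0(y)=(1-y)f(y)$. The density of $P_1$ is
$$q_p(y,v)=(1-p)h_v(y)+p\,h_v(y-\tau)\ge\{f(y)+f(y-\tau)\}/16.$$
Since $d\tau/dp=-\tau/p$, Taylor's theorem gives
$$|\partial_pq_p(y,v)|=\big|h_v(y-\tau)-h_v(y)+\tau h_v'(y-\tau)\big|\le\frac{\tau^2}2\sup_{[y-\tau,y]}|h_v''|.$$
Direct differentiation gives $(h_v'')^2\lesssim f$. Moreover, $\sup_{[y-\tau,y]}f\lesssim f(y)+f(y-\tau)$. Indeed, either $f$ is monotone on this interval, or both endpoints lie within $1/8$ of $1/2$.

Thus $(\partial_pq_p)^2\lesssim\delta^4q_p$, and so $|\sqrt{q_p}-\sqrt{q_{p'}}|\lesssim\delta^2|p-p'|$ pointwise. The densities vanish outside $[0,1]$. Hence the squared Hellinger distance between the two laws of the full sample is $\lesssim n\delta^4(p-p')^2$.

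Choose $|p-p'|=2c_0\min\{1,\delta^{-2}n^{-1/2}\}$, with $c_0$ small enough that the total variation distance is at most $1/2$. Any estimator then errs by at least $|p-p'|/2$ with probability at least $1/4$ under one of the two laws. $\square$

### B.4 Proof of Corollary 1

Work on the event of Lemma 4, where Theorem 3 holds. Note that $\varepsilon_0\le\varepsilon\le\eta$. For every $S\in\mathcal S_J$,
$$|\hat G(S)-\nu_0(S)|\le2J\eta,\qquad|\hat Q_1(S)-Q_1(S)|\le J\eta,\qquad\hat P_1[(1-H)\mathbf 1_S]\le\hat G(S)+3J\eta.$$
The last bound and the constraint on $\hat S$ show that the false discovery proportion is at most $\alpha$.

If $\nu_0(S)+6J\eta\le\alpha Q_1(S)$, the first two bounds show that $S$ satisfies the selection constraint. By the optimality of $\hat S$,
$$\hat P_1[H\mathbf 1_{\hat S}]\ge\hat Q_1(\hat S)-\hat G(\hat S)-3J\eta\ge\hat Q_1(S)-\hat G(S)-3J\eta\ge Q_1(S)-\nu_0(S)-6J\eta.$$
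Since $Q_1(S)-\nu_0(S)=\Pr(H=1,\ Y_1\in S)$, this is the stated power bound. $\square$
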